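# Capture of a diffusing prey by many confined predators: asymptotics of the characteristic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a prey diffuses with $N$ predators in a reflecting interval or ball, its survival probability decays as $e^{-t/\tau}$. Simulations up to $N=200$ found $\tau\sim N^{-\beta}$, with an exponent $\beta<1$ that depends on the dimension $d$ and the diffusivity ratio $r$. The large-$N$ behavior was left open, and we determine it rigorously in every dimension. The $1/N$ law is restored for every $r$, with the prefactor of a static prey placed at the wall. The relative correction is exactly of order $(r/N)^{1/3}$. We also prove that $N\tau$ approaches a function of $r/N$ alone, with an error bound uniform in $r$. In one dimension this function is explicit, and we obtain a two-term expansion of $1/\tau$.

## I. Introduction

The pursuit of a diffusing lamb by $N$ diffusing lions is a basic many-particle first passage problem. On the infinite line the survival probability decays as a power of time, with an exponent that grows logarithmically with $N$ [1]. An exact solution for three lions was reported recently [2]. In an infinite sea of traps in low dimensions, the leading decay is that of a static target [3,4].

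In a confined space the decay is exponential, $S(t)\sim e^{-t/\tau}$. For a static lamb the lions act independently, so $\tau\propto1/N$. For a moving lamb, the analytical results on $\tau$ known to us concern a single lion. They include the exact solution on an interval for equal diffusivities [5] and an approximation for a slow lamb [6]. Two and three dimensions were studied in Ref. [7].

Nayak, Nandi and Das [8] computed $\tau$ numerically for up to 200 lions. They found approximate power laws $\tau\sim N^{-\beta}$, with $\beta\approx0.3$, $0.52$ and $0.8$ in $d=1,2,3$ at diffusivity ratio $r=80$. They could not decide what happens at larger $N$. An extreme value argument suggested $\tau\sim N^{-2/d}$, which did not match their data.

Here we settle the question. Let $D_L$ be the diffusivity of a lion, and let $D_L\mu_*$ be the rate at which one lion captures a static lamb at the wall. We prove that, for all $N\ge1$, $r>0$ and $d\ge1$,

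$$\frac1{\tau D_L}-(N+r)\mu_*\asymp N^{2/3}r^{1/3}+N^{1/3}r^{2/3},\tag{1}$$

where $\asymp$ means that the ratio lies between two positive constants depending only on the geometry. We then identify the whole crossover between $N\ll r$ and $N\gg r$. In $d=1$ it is given by

$$\mu_*\big(N^{1/3}+r^{1/3}-1\big)^3\le\frac1{\tau D_L}\le\mu_*\big(N^{1/3}+r^{1/3}\big)^3 .$$

Our upper bounds on $1/\tau$ adapt the idea of a trap-free region used by Bray and Blythe [3]. The main work lies in the matching lower bounds.

Section II defines the model and Sec. III collects the tools. Section IV contains the results, and Sec. V concludes. The appendices treat the static lamb and the second-order term in $d=1$.

## II. Description of the model

The lamb has position $y$ and diffusivity $D_l=rD_L$. The lions have positions $x_1,\dots,x_N$. All particles move independently in a region $\Omega$, and their centers are reflected at the wall $\partial\Omega$.

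- For $d=1$, $\Omega=(0,R)$. The lamb starts to the left of the lions and is captured when some $x_i\le y$.
- For $d\ge2$, $\Omega$ is the ball of radius $R$ about the origin. Capture occurs when some $|x_i-y|\le a$, where $0<a<R$.

The survival probability obeys $\partial_tS=D_L(r\Delta_y+\sum_i\Delta_{x_i})S$, with $S=0$ on the capture set and Neumann conditions at the wall. The allowed configurations form a bounded connected set. Hence $\lambda_N=1/(\tau D_L)$ is the lowest eigenvalue of this problem:

$$\lambda_N=\min_\Psi\Big(rQ_0+\sum_{i=1}^NQ_i\Big),\qquad Q_0=\|\nabla_y\Psi\|^2,\quad Q_i=\|\nabla_{x_i}\Psi\|^2.\tag{2}$$

The minimum runs over $L^2$-normalized $\Psi\in H^1(\Omega^{N+1})$ that vanish on the capture set. From now on $\Psi$ is the positive minimizer, which is symmetric in the lions. Brackets $\langle\cdot\rangle$ denote averages with weight $\Psi^2$, the distribution at intermediate times of trajectories that survive very long. Positive constants $c,C$ depend only on $d,R,a$ and may change from line to line.

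For a set $E$, let $\mu[E]$ be the infimum of $\|\nabla u\|^2$ over normalized $u\in H^1(\Omega)$ vanishing on $E\cap\Omega$. For $d\ge2$, write $m(s,b)=\mu[B(z,b)]$, where $B(z,b)$ is a ball of radius $b$ with $|z|=s$. The static rate at the wall is

$$\mu_*=m(R,a)\quad(d\ge2),\qquad \mu_*=\frac{\pi^2}{4R^2}\quad(d=1).$$

Restricting Eq. (2) to products $u(y)\prod_iv(x_i)$ gives

$$\lambda_N\le\Lambda(N,r):=\inf\big(r\|\nabla u\|^2+N\|\nabla v\|^2\big).\tag{3}$$

Here $u,v$ are normalized, and $u(y)v(x)=0$ whenever a lion at $x$ would capture a lamb at $y$. Thus $\Lambda$ is the cost of the best division of $\Omega$ into two territories. It is a weighted, reflecting-wall version of the partition problem of Ref. [9].

The function $\Lambda$ is concave, homogeneous of degree one, and symmetric under $N\leftrightarrow r$. In $d=1$, with $P=N^{1/3}+r^{1/3}$,

$$\Lambda=\frac{\pi^2}4\min_{0<\ell<R}\Big[\frac r{\ell^2}+\frac N{(R-\ell)^2}\Big]=\mu_*P^3.\tag{4}$$

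## III. Analytical method

If all particles but one are frozen, the resulting slice of $\Psi$ is a one-particle trial function. We can therefore apply one-particle inequalities to slices and integrate over the frozen positions. We also use the standard localization identity [10], valid for Lipschitz $\theta$:

$$|\nabla f|^2=|\nabla(f\sin\theta)|^2+|\nabla(f\cos\theta)|^2-|\nabla\theta|^2f^2.\tag{5}$$

Let $\varrho(x)$ be the distance from $x$ to the wall. The following facts are proved in Appendix A.

**Lemma 1.** Part (a) holds for all $d$, and parts (b)–(d) hold for $d\ge2$.

(a) For $u\in H^1(\Omega)$ and $h>0$, $\int_{\varrho<h}u^2\le Ch\|u\|(\|u\|+\|\nabla u\|)$.

(b) Let $\|u\|=1$, $z\in\overline\Omega$ and $u_\epsilon(x)=u\big(z+\frac{x-z}{1+\epsilon}\big)$. If $0<\epsilon(1+\|\nabla u\|)\le c$, then

$$\|\nabla u_\epsilon\|^2/\|u_\epsilon\|^2\le\|\nabla u\|^2\big[1+C\epsilon(1+\|\nabla u\|)\big].$$

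(c) For $a/2\le b\le b'\le(a+R)/2$, $0\le m(s,b')-m(s,b)\le C(b'-b)$.

(d) $m(s,a)$ is nonincreasing on $[0,R]$, and $m(s,a)\ge\mu_*+c(R-s)$.

Applying (d) to slices gives

$$Q_i\ge\mu_*+c\langle\varrho(y)\rangle\quad(i\ge1),\qquad Q_0\ge\mu_*+c\langle\varrho(x_1)\rangle.\tag{6}$$

These bounds also hold in $d=1$, since $Q_i\ge\langle\pi^2/4(R-y)^2\rangle$ and $Q_0\ge\langle\pi^2/4x_1^2\rangle$.

## IV. Results

### A. Dependence of $\tau$ on $N$ and $r$

Put $G=N^{2/3}r^{1/3}+N^{1/3}r^{2/3}$.

**Theorem 1.** For all $d\ge1$, $N\ge1$ and $r>0$,

$$(N+r)\mu_*+cG\le\lambda_N\le\Lambda(N,r)\le(N+r)\mu_*+CG.\tag{7}$$

If $r\le N$, then also $\langle\varrho(y)\rangle\asymp(r/N)^{1/3}$.

*Proof.* For $d=1$ the upper bound is Eq. (4). For $d\ge2$ we may assume $r\le N$, by the symmetry of $\Lambda$. Take a wall point $z$ and set $\ell=\frac12(R-a)(r/N)^{1/3}$. Let $u\propto(\ell-|y-z|)_+$, and let $v$ be the minimizer for $\mu[B(z,a+\ell)]$. Lemma 1(c) gives

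$$\Lambda\le Cr/\ell^2+N(\mu_*+C\ell)\le N\mu_*+CG.$$

For the lower bound, write

$$\mathcal E=\lambda_N-(N+r)\mu_*=r(Q_0-\mu_*)+N(Q_1-\mu_*).$$

By Eq. (6) both terms are nonnegative, and

$$\mathcal E\ge cN\langle\varrho(y)\rangle,\qquad Q_0\le\mu_*+\mathcal E/r.$$

Lemma 1(a) and the Cauchy–Schwarz inequality show that the event $\varrho(y)<h$ has $\Psi^2$-probability at most $Ch(1+Q_0^{1/2})$. Choosing $h$ to make this bound equal to $1/2$ gives

$$\langle\varrho(y)\rangle\ge c(1+\mathcal E/r)^{-1/2}.$$

Hence $\mathcal E\ge cN(1+\mathcal E/r)^{-1/2}$, and so $\mathcal E\ge c\min(N,N^{2/3}r^{1/3})$. For $r\le N$ this is at least $cG$. For $r\ge N$, repeat the argument with $(y,r,Q_0)$ and $(x_1,N,Q_1)$ exchanged.

Finally, inserting $\mathcal E\le CG$ into the two inequalities for $\langle\varrho(y)\rangle$ proves the last claim. ∎

For every fixed $r>0$, therefore,

$$\lim_{N\to\infty}N\tau D_L=1/\mu_*,$$

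and a surviving lamb stays close to the wall. For $d\ge2$, Lemma 1(d) gives $\mu_*<m(0,a)$. Against a large pack, a moving lamb thus has a longer characteristic time than a static lamb at the center.

The limit law does not depend on where the lamb is reflected, except through its prefactor. If its center is reflected at radius $R-a$, Lemma 1(d) and the same trial function give $0\le\lambda_N-Nm(R-a,a)\le CG$ for $r\le N$.

### B. The scaled time $N\tau D_L$ depends asymptotically only on $r/N$

We now show that the product bound (3) is asymptotically exact. The idea is to let all lions but one mark out a territory for the remaining one. Only a few lions can lie far outside the territory marked out by the others.

**Theorem 2.** In $d=1$, for all $N\ge1$ and $r>0$,

$$\mu_*(P-1)^3\le\lambda_N\le\mu_*P^3.\tag{8}$$

*Proof.* Let $\delta>0$ and $K=\pi^2/4\delta^2$. For $0<b\le R$ and $f\in H^1(0,R)$ with $f(0)=0$, we claim that

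$$\int_0^Rf'^2+K\int_0^bf^2\ge\frac{\pi^2}{4(R-b+\delta)^2}\int_0^Rf^2.\tag{9}$$

This is clear for $b=R$. Otherwise, extend $f$ by zero to $(-\infty,R)$. The lowest eigenvalue $k^2$ of the step potential $K\mathbf 1_{x<b}$, with a Neumann condition at $R$, satisfies

$$k(R-b)+\arcsin(k/\sqrt K)=\pi/2.$$

Since $\arcsin(k/\sqrt K)\le k\delta$, Eq. (9) follows.

Let $M=\min_jx_j$ and $M_i=\min_{j\ne i}x_j$, with $M_1=R$ if $N=1$. As $M_i$ does not depend on $x_i$, we may apply Eq. (9) to lion $i$ with $b=M_i$. We have $M_i\ge M$, and at most one lion satisfies $x_i<M_i$. Summing over $i$ gives

$$\sum_{i\ge1}Q_i\ge\Big\langle\frac{N\pi^2}{4(R-M+\delta)^2}\Big\rangle-K.$$

Also $Q_0\ge\langle\pi^2/4M^2\rangle$. Minimizing over $M$ as in Eq. (4), we find

$$\lambda_N\ge\frac{\pi^2}4\Big[\frac{P^3}{(R+\delta)^2}-\frac1{\delta^2}\Big].$$

The choice $\delta=R/(P-1)$ gives the lower bound. The upper bound is Eq. (4). ∎

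**Theorem 3.** In $d\ge2$, for all $N\ge1$ and $r>0$,

$$1-C(N+r)^{-2/(d+6)}\le\frac{\lambda_N}{\Lambda(N,r)}\le1.\tag{10}$$

*Proof.* Use units with $R=1$. Set $W=N+r$ and $\delta=W^{-2/(d+6)}$. Since $\Lambda\ge W\mu_*$, it suffices to prove $\Lambda-\lambda_N\le CW\delta$.

Let $\Theta\ge1$ be a large geometric constant, fixed below. If $G\le\Theta W\delta$, Theorem 1 already gives the claim. Assume therefore that $G>\Theta W\delta$. With $p=\min(N,r)/W$ we have $G\le2Wp^{1/3}$, so

$$\delta\le2p^{1/3}/\Theta.\tag{11}$$

In particular, $\delta$ is small. Put $b=a-2\delta$ and $K=\pi^2/4\delta^2$.

*Step 1: territories.* Given the lions, let

$$A=\{z\in\Omega:|z-x_j|>a\text{ for all }j\}.$$

This set is nonempty wherever $\Psi\ne0$. Let $A_i\supset A$ be the same set with lion $i$ removed. A superscript $b$ denotes the open $b$-neighborhood of a set. Define

$$\mu_l=\mu[\Omega\setminus A],\qquad\mu_L=\min\{\mu[A^b],K\}.$$

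Freezing the lions gives $Q_0\ge\langle\mu_l\rangle$.

Call lion $i$ *exposed* if $\operatorname{dist}(x_i,A_i)<a-\delta$. Let $\theta$ vanish for $\operatorname{dist}(x_i,A_i)\le b$, rise linearly to $\pi/2$ at distance $a-\delta$, and stay constant beyond. Both $|\nabla\theta|^2$ and $K\cos^2\theta$ are at most $K\mathbf 1_{\rm exposed}$. For a slice $f$ in the variable $x_i$, Eq. (5) therefore gives

$$\|\nabla f\|^2+2K\int_{\rm exposed}f^2\ge\mu[A_i^b]\,\|f\sin\theta\|^2+K\|f\cos\theta\|^2.$$

Integrate over the frozen positions, use $\mu[A_i^b]\ge\mu[A^b]$, and sum over $i$. If $n$ is the number of exposed lions, the result is

$$\lambda_N\ge\langle r\mu_l+N\mu_L\rangle-2K\langle n\rangle.\tag{12}$$

*Step 2: few lions are exposed.* For each exposed lion choose $z_i\in A_i$ with $|z_i-x_i|<a-\delta$. For two such lions,

$$2(z_i-z_j)\cdot(x_i-x_j)=|z_i-x_j|^2+|z_j-x_i|^2-|z_i-x_i|^2-|z_j-x_j|^2\ge2a\delta.$$

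Since $|U+V|^2\ge4U\cdot V$ for any two vectors, the midpoints $(x_i+z_i)/2$ are at least $\sqrt{a\delta}$ apart. They lie in $\Omega$, so $n\le C\delta^{-d/2}$. Thus

$$2Kn\le C\delta^{-2-d/2}=CW\delta.$$

*Step 3: restoring the separation.* It remains to show that, whenever $A\ne\emptyset$,

$$r\mu_l+N\mu_L\ge\Lambda-CW\delta.$$

We may assume that the left side is at most $\Lambda$. Lemma 1(c,d) gives $\mu_l\ge\mu_*$ and $\mu_L\ge\mu_*-C\delta$. Theorem 1 and $W\delta\le G$ then imply

$$\mu_l\le\mu_*+CWp^{1/3}/r,\qquad\mu_L\le\mu_*+CWp^{1/3}/N,\tag{13}$$

with $C$ independent of $\Theta$. As $r,N\ge pW$, both quantities are at most $Cp^{-2/3}$. By Eq. (11), $\delta^2\mu_l$ and $\delta^2\mu_L$ are then at most $C/\Theta^2$.

Fix $\Theta$ so large that $\mu_L<K$ and that Lemma 1(b) applies to the minimizers $u$ for $\mu_l$ and $v$ for $\mu_L=\mu[A^b]$, with $z=0$ and $1+\epsilon=a/b$. These functions satisfy $u(y)v(x)=0$ for $|x-y|<b$. After dilation and normalization they are admissible in Eq. (3). Hence

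$$\Lambda\le r\mu_l+N\mu_L+C\delta\big[r(\mu_l+\mu_l^{3/2})+N(\mu_L+\mu_L^{3/2})\big].$$

By Eq. (13) and $r,N\ge pW$, the bracket is at most $CW$. Together with Eq. (12) and Step 2, this proves the theorem. ∎

Put $f_d(\kappa)=\Lambda(1,\kappa)$. Theorems 2 and 3 say that, as $N+r\to\infty$ in any manner,

$$\tau D_L=\frac{1+o(1)}{Nf_d(r/N)},\qquad f_d(\kappa)=\kappa f_d(1/\kappa),\qquad f_1(\kappa)=\mu_*(1+\kappa^{1/3})^3.\tag{14}$$

### C. The effective exponent

The slope seen in a log-log plot of $\tau$ against $N$ is measured by

$$\beta_N=N(\lambda_{N+1}-\lambda_N)/\lambda_N.$$

**Corollary.** Always $0<\beta_N\le1$. There is a geometric constant $N_0$ such that

$$1-\beta_N\asymp(r/N)^{1/3}\qquad\text{for }N\ge\max(r,N_0).$$

If $N\to\infty$ with $r/N\to\kappa>0$, and $f_d$ is differentiable at $\kappa$, then $\beta_N\to1-\kappa f_d'(\kappa)/f_d(\kappa)$. In $d=1$ this limit is $1/(1+\kappa^{1/3})$.

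*Proof.* Start all lions at one point. Then $S_N(t)=\mathbb E[q^N]$, where $q$ is the probability that one lion avoids a given lamb path. The Cauchy–Schwarz inequality gives $S_N^2\le S_{N-1}S_{N+1}$. Hence $\lambda_N$ is concave in $N$, with $\lambda_0=0$.

The sequence $E_N=\lambda_N-N\mu_*$ is concave and nonnegative, and so it is nondecreasing. This gives $\beta_N>0$. Moreover,

$$I:=(1-\beta_N)\lambda_N=E_N-N(E_{N+1}-E_N)\in[0,E_N].$$

For $r\le N$, Theorem 1 gives $E_N\le Cr^{1/3}N^{2/3}$ and $\lambda_N\asymp N$, which proves the upper bound on $1-\beta_N$.

Concavity also gives $E_j\le I+(j/N)E_N$ for every $j$. Take $j=\lceil\epsilon N\rceil$ with $N\ge1/\epsilon$, and use $E_j\ge cr^{1/3}j^{2/3}$. Then

$$I\ge(c\epsilon^{2/3}-C\epsilon)\,r^{1/3}N^{2/3}.$$

A small fixed $\epsilon$ proves the lower bound.

Finally, the linearly interpolated concave functions $t\mapsto\lambda_{tN}/N$ converge to $\Lambda(t,\kappa)$ by Eq. (14). Their slopes therefore converge wherever the limit is differentiable. ∎

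The exponents below one thus describe a slow crossover. For $r=80$, the one-dimensional formula gives $1/3$ at $N=10$, close to the value $0.3$ of Ref. [8]. This comparison is only indicative, because $N$ is small. The formula reaches $0.9$ only at $N=729\,r$, far beyond the simulated range.

### D. Comparison with previous studies

Let $\alpha'\approx-1.0188$ be the first zero of the derivative of the Airy function, and put $\gamma=(4/\pi)^{2/3}|\alpha'|\approx1.197$. The approximation of Ref. [6] for one lion and a slow lamb amounts to $\lambda_1\simeq\mu_*(1+\gamma r^{1/3})$. The next theorem, proved in Appendix B, extends this to every $N$ and gives the second term at every fixed $r$.

**Theorem 4.** Let $d=1$.

(a) For all $N$ and $r$, $\lambda_N\ge\mu_*(N+\gamma N^{2/3}r^{1/3})$. As $r\to0$, uniformly in $N$,

$$\lambda_N=\mu_*\big[N+\gamma N^{2/3}r^{1/3}(1+o(1))\big].$$

(b) For every $r>0$ there is a constant $\Gamma(r)$ such that, as $N\to\infty$,

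$$\lambda_N=\mu_*\big[N+\Gamma(r)N^{2/3}+o(N^{2/3})\big].$$

Parts (a) and (b) together with Eq. (8) give

$$\max(\gamma r^{1/3},\,3r^{1/3}-3)\le\Gamma(r)\le3r^{1/3}.$$

The ratio $\Gamma(r)/r^{1/3}$ tends to $\gamma$ as $r\to0$ and to $3$ as $r\to\infty$.

Two further suggestions of Ref. [8] can now be assessed. First, Theorem 1 excludes the extreme value estimate $\tau\sim N^{-2/d}/D_l$. Its exponent is correct only for $d=2$, and the true leading term does not depend on $D_l$.

Second, the data of Ref. [8] suggested that $\tau D_L$ is approximately a function of $(r,N)$ times the static prefactor $g_d(R,a)$. For $d=2,3$ this prefactor diverges as $a\to0$, and the factorization cannot hold uniformly. To see this, note that the functions $u,v$ in Eq. (3) have disjoint supports and that some combination of them has zero mean. Hence $f_d(1)\ge\nu_1$, the first nonzero Neumann eigenvalue of $\Omega$. Also, $f_d(1)$ is nondecreasing in $a$. Along $r=N$, the limit of $N\tau D_L$ therefore stays between two positive constants as $a\to0$.

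## V. Conclusion

In every dimension, the characteristic time of a confined moving lamb returns to the $1/N$ law, with relative corrections of order $(r/N)^{1/3}$. The lamb survives by staying near the wall. For general $r/N$, the many-particle problem reduces asymptotically to a division of space into two territories, and Eq. (14) predicts a data collapse in that single variable.

Some questions remain. We have no closed form for $\Gamma(r)$, or for $f_d$ when $d\ge2$. The existence of the $N^{2/3}$ coefficient is proved only in $d=1$, and we do not claim that the error exponent in Theorem 3 is optimal. Our constants also depend on $a/R$, so the theorems do not fix the small-$N$ slopes measured for small targets in two and three dimensions.

## Appendix A: The static lamb

We prove Lemma 1.

**(a)** Place the origin at the center of $\Omega$ and let $R_0$ be its radius. The divergence theorem gives

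$$\rho\int_{|x|=\rho}u^2=\int_{|x|<\rho}\nabla\cdot(xu^2)\le d\|u\|^2+2R_0\|u\|\|\nabla u\|.$$

For $h\le R_0/2$, divide by $\rho$ and integrate over $R_0-h<\rho<R_0$. For larger $h$ the claim is trivial.

**(b)** The map $x\mapsto z+(x-z)/(1+\epsilon)$ sends $\Omega$ onto a subset $\Omega'$ of $\Omega$ that contains $\{\varrho>2R\epsilon\}$. The quotient in question equals

$$(1+\epsilon)^{-2}\int_{\Omega'}|\nabla u|^2\Big/\int_{\Omega'}u^2.$$

Part (a) bounds the denominator below by $1-C\epsilon(1+\|\nabla u\|)$.

**(c)** In this range $m\le C$, because a region of fixed size opposite the lamb remains free. For small $b'-b$, apply (b) about the center of the lamb with $1+\epsilon=b'/b$. For larger $b'-b$, boundedness suffices.

**(d) Monotonicity.** For a lamb that does not touch the wall, monotonicity was proved by Anoop, Ashok Kumar and Kesavan [11], also by studying the geometry of the eigenfunction. We need it up to $s=R$, and give a proof that covers the overlapping case.

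Write $x=(\xi,\eta,\dots)$, $z=(s,0,\dots)$ and $\rho=|x-z|$. Let $V(\rho)$ be smooth and nonincreasing, constant near zero, positive for $\rho<a$ and zero for $\rho\ge a$. Let $\phi>0$ be the normalized Neumann ground state of $-\Delta+nV$, with eigenvalue $m_n(s)$. It is smooth up to the wall and symmetric about the $\xi$ axis. By monotone convergence of quadratic forms, $m_n(s)\uparrow m(s,a)$ as $n\to\infty$.

Put $H=-\Delta+nV-m_n$ and $\Omega^+=\Omega\cap\{\eta>0\}$. The quadratic form of $H$ is strictly positive on nonzero functions on $\Omega^+$ that vanish at $\eta=0$, because their extensions by zero are not multiples of $\phi$.

The angular derivative about the origin, $\chi_0=\xi\partial_\eta\phi-\eta\partial_\xi\phi$, vanishes at $\eta=0$ and satisfies the Neumann condition on the wall. In $\Omega^+$,

$$H\chi_0=n|V'|\,s\eta\,\phi/\rho\ge0.$$

Testing against the negative part of $\chi_0$ shows that $\chi_0\ge0$.

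The angular derivative about the lamb, $\chi=\chi_0-s\,\partial_\eta\phi$, satisfies $H\chi=0$ and vanishes at $\eta=0$. On the wall, axial symmetry and the Neumann condition give $\partial_\eta\phi=\xi\chi_0/R^2$. Hence $\chi=(1-s\xi/R^2)\chi_0\ge0$ there. Testing against the negative part again gives $\chi\ge0$ in $\Omega^+$.

So on each sphere about $z$, $\phi$ is nondecreasing in the angle from the positive $\xi$ direction, while $|x|$ is nonincreasing in that angle. Every point of $\Omega$ with $\xi>s$ therefore has its mirror image in the plane $\xi=s$ inside $\Omega$, and $\phi$ is at least as large there. First-order perturbation theory gives

$$m_n'(s)=n\int_\Omega|V'|\,\frac{\xi-s}\rho\,\phi^2\le0.$$

Letting $n\to\infty$ proves monotonicity.

**(d) Linear growth.** Let $h=R-s$, and now let $\rho$ be the distance from $(R,0,\dots)$. For $x\in\Omega$ we have $\xi-R<-\rho^2/2R$, so

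$$|x-z|^2\le(1-h/R)\rho^2+h^2.$$

For small $h$ and $\sigma=ah/4R$, the condition $\rho<a+\sigma$ thus implies $|x-z|<a$. Hence $m(s,a)\ge m(R,a+\sigma)$.

Let $\psi\ge0$ be the normalized minimizer for $m(R,a+\sigma)$. Its $H^1$ norm is bounded, so the Sobolev and Hölder inequalities give $\int\psi\ge c$. Put $g=\min\{1,(\rho-a)_+/\sigma\}$. Then $g\psi=\psi$, $\nabla g\cdot\nabla\psi=0$ and $\|\nabla g\|^2\le C/\sigma$. Using $\psi+tg$ with $t>0$ as a trial function for $\mu_*$ gives

$$\mu_*(1+2ct)\le m(R,a+\sigma)+Ct^2/\sigma.$$

Taking $t$ to be a small multiple of $\sigma$ yields $m(s,a)\ge\mu_*+ch$ for small $h$. Monotonicity extends this to all $h\le R$. ∎

## Appendix B: The second-order term in one dimension

Throughout, $k=\pi/2R$ and $\phi(x)=\sqrt{2/R}\,\sin kx$.

### 1. Proof of Theorem 4(a)

Freezing the lamb gives $Q_i\ge\mu_*(1+2\langle y\rangle/R)$. Slices of $\Psi$ in $y$ vanish at $R$, and so extend by zero to the half-line. The lowest Neumann eigenvalue of $-r\partial_y^2+Fy$ there is $|\alpha'|r^{1/3}F^{2/3}$. Taking $F=2N\mu_*/R$ gives the lower bound.

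For the upper bound set $R=1$, $\ell=(r/N)^{1/3}$ and $\sigma=\ell r^{-1/4}$. As $r\to0$, both $\sigma$ and $\ell/\sigma$ tend to zero uniformly in $N$. Let $u(y)=\ell^{-1/2}U(y/\ell)$, where $U$ is a fixed smooth normalized function with compact support in $[0,\infty)$.

For $y$ in the support of $u$, let $v_y$ vanish on $(0,y)$ and equal $\phi$ on $(\sigma,1)$. On $(y,\sigma)$ set

$$v_y(x)=\phi(\sigma)\frac{\sin k(x-y)}{\sin k(\sigma-y)}.$$

Then $\|v_y\|\to1$ and $\|\partial_yv_y\|^2\le C\sigma$. Integration by parts gives

$$\int(v_y'^2-k^2v_y^2)=2k\,\frac{\sin k\sigma\,\sin ky}{\sin k(\sigma-y)}=2\mu_*y\,(1+o(1)).$$

Insert $u(y)\prod_i\big(v_y(x_i)/\|v_y\|\big)$ into Eq. (2). The cross terms in $Q_0$ vanish because each factor is normalized. This gives

$$\lambda_N\le N\mu_*+N\ell\Big[\int_0^\infty(U'^2+2\mu_*tU^2)\,dt+o(1)\Big]+CNr\sigma.$$

The last term is $CN\ell\,r^{3/4}$ and is negligible. Letting $U$ approach the Airy ground state completes the proof. ∎

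### 2. Proof of Theorem 4(b)

Fix $r$. Choose units with $D_L=1$ and $R=N^{1/3}$. We must show that $E_N=\lambda_N-Nk^2$ converges, and then $\Gamma=(4/\pi^2)\lim E_N$. By Eq. (8), $E_N$ is bounded. Constants $C$ below are independent of $N$, $L$ and $T$.

*Localization.* Let $E_{N,L}$ be the same quantity when the lamb is also killed at $y=L<R$. Apply Eq. (5) with $\theta(y)$ falling linearly from $\pi/2$ at $L/2$ to $0$ at $L$. For a function supported in $y\ge L/2$, the lion terms exceed $Nk^2$ by at least $Nk^2L/R=\pi^2L/4$. Hence, for large $L$,

$$E_N\le E_{N,L}\le E_N+\pi^2r/L^2.\tag{B1}$$

*Path representation.* Let $Z$ be a lion conditioned never to hit $0$. It has generator $\partial_z^2+2k\cot(kz)\partial_z$, is reflected at $R$, and is reversible with respect to $\varpi(dz)=\phi^2dz$. Note that $N\varpi(dz)\le\frac{\pi^2}2z^2dz$.

For a lamb path $Y$, let $\Sigma_t(Y)$ be the probability that the stationary process $Z$ stays above $Y$ up to time $t$. Conjugating the killed semigroup by $\prod_i\phi(x_i)$ gives

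$$E_{N,L}=-\lim_{t\to\infty}\frac1t\ln\mathbb E\big[\Sigma_t(Y)^N;\ Y<L\text{ on }[0,t]\big].\tag{B2}$$

The lamb starts at $0$, and its law up to hitting $L$ does not depend on $N$.

*Time blocks.* Fix $T\ge1$ and cut $Y$ into consecutive pieces $Y_j$ of duration $T$. Let $g_j(z)$ be the probability that $Z$, started at $z$, fails to stay above $Y_j$. Put

$$p_j=\int g_j\,d\varpi,\qquad q_j=1-\Sigma_{(j+1)T}/\Sigma_{jT}.$$

By reversibility, $q_j=\int g_jh\,d\varpi\big/\int h\,d\varpi$. Here $h(z)$ is the probability that $Z$, started at $z$, stays above the time reversal of $Y|_{[0,jT]}$. Coupling two copies of $Z$ shows that $h$ is nondecreasing and $g_j$ is nonincreasing. Chebyshev's integral inequality gives $q_j\le p_j$.

Starting from $z>L$, the process reaches $R$ before $L$ with probability $1-\tan kL/\tan kz\ge1-L/z$. Once at $R$, it survives the rest of the path with at least the probability that a stationary copy does. That probability is at least $\int h\,d\varpi$. Therefore $h(z)\ge(1-L/z)\int h\,d\varpi$.

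For $z>L$ and $R^2\ge T$, the change of measure by $\phi$ and the reflection principle give

$$g_j(z)\le2e^{k^2T}\frac{\sin kL}{\sin kz}\,e^{-(z-L)^2/4T}\le C\frac Lz\,e^{-(z-L)^2/4T}.$$

Combining these estimates,

$$0\le N(p_j-q_j)\le N\int\min(1,L/z)\,g_j\,d\varpi\le C(L^3+L^2\sqrt T).\tag{B3}$$

*The limit.* Let $\omega$ be Brownian motion with generator $\partial_z^2$, reflected at $R$. Let $F_j$ be the event that, during time $T$, it avoids $0$ but fails to stay above $Y_j$. Then

$$Np_j=e^{k^2T}\int_0^RN\phi(z)\,\mathbb E_z[\phi(\omega_T);F_j]\,dz.$$

We have $\sqrt N\phi(z)\to\pi z/\sqrt2$, and the limit is also an upper bound. The event $F_j$ requires a visit to $[0,L]$, whose probability has a Gaussian tail in $z$. Dominated convergence therefore gives, uniformly over paths below $L$,

$$Np_j\to c_T(Y_j):=\frac{\pi^2}2\int_0^\infty z\,\mathbb E_z[\omega_T;F_j]\,dz,$$

where $\omega$ is now unreflected. This limit is bounded for fixed $L$ and $T$, so $Nq_j^2\to0$ uniformly.

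By Eq. (B3), for all sufficiently large $N$ and uniformly in $n$ and $Y$,

$$\Big|N\ln\Sigma_{nT}+\sum_{j<n}c_T(Y_j)\Big|\le Cn(L^3+L^2\sqrt T).$$

Define the $N$-independent number

$$\Phi_{L,T}=-\limsup_{n\to\infty}\frac1{nT}\ln\mathbb E\Big[e^{-\sum_{j<n}c_T(Y_j)};\ Y<L\text{ on }[0,nT]\Big].$$

Equations (B1) and (B2) now give

$$\limsup_{N\to\infty}|E_N-\Phi_{L,T}|\le C\,\frac{L^3+L^2\sqrt T}T+\frac{\pi^2r}{L^2}.$$

The right side becomes arbitrarily small on choosing first $L$ and then $T$ large. Hence $E_N$ converges. ∎

## References

[1] P. L. Krapivsky and S. Redner, J. Phys. A **29**, 5347 (1996); S. Redner and P. L. Krapivsky, Am. J. Phys. **67**, 1277 (1999).

[2] M. Biroli, arXiv:2611.35079 (2026).

[3] A. J. Bray and R. A. Blythe, Phys. Rev. Lett. **89**, 150601 (2002).

[4] M. Moreau, G. Oshanin, O. Bénichou, and M. Coppey, Phys. Rev. E **67**, 045104(R) (2003).

[5] V. Tejedor, M. Schad, O. Bénichou, R. Voituriez, and R. Metzler, J. Phys. A **44**, 395005 (2011).

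[6] F. Le Vot, S. B. Yuste, E. Abad, and D. S. Grebenkov, Phys. Rev. E **102**, 032118 (2020); arXiv:2006.13563.

[7] F. Le Vot, S. B. Yuste, E. Abad, and D. S. Grebenkov, Phys. Rev. E **105**, 044119 (2022).

[8] I. Nayak, A. Nandi, and D. Das, Phys. Rev. E **102**, 062109 (2020); arXiv:2009.05258.

[9] N. Soave, H. Tavares, S. Terracini, and A. Zilio, *Variational problems with long-range interaction*, arXiv:1701.05005.

[10] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Sec. 3.1.

[11] T. V. Anoop, K. Ashok Kumar, and S. Kesavan, *A shape variation result via the geometry of eigenfunctions*, arXiv:2009.13967.
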